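# Higher-order modulation instability in the nonlinear Schrödinger hierarchy: classification of the equal-growth loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the loci on which two Akhmediev breathers have equal growth rates, for equations of any finite order in the nonlinear Schrödinger hierarchy with arbitrary coefficients. Every component of the locus is a diagonal, an ellipse from an explicit list, or a curve of genus at least two. At each order $2n$, exactly one equation, up to scale, has a locus made only of lines and conics. Its dispersion is a Chebyshev polynomial, and its locus contains one circle and $2n-2$ ellipses. We also determine exactly when the off-diagonal locus is irreducible. This is always the case when a single term of order six or more is added to the basic equation, so the circle and ellipses known at fourth order do not persist in that family. Finally, the coefficient that balances the two instability sub-bands of this family behaves as $-1.638\cdot4^{-n}$ for large $n$, rather than the proposed $-2\cdot4^{-n}$.

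## I. Introduction

Modulation instability (MI) turns a weak periodic ripple on a continuous wave into a train of strong pulses [1,2]. In optical fibres it drives the early stage of supercontinuum generation [3]. For the nonlinear Schrödinger equation (NLSE), the growth and decay of one pair of sidebands is described exactly by the Akhmediev breather [4]. Several unstable pairs produce a nonlinear superposition of breathers. This process, higher-order MI, has been observed in fibre [5].

The growth rates decide which sidebands develop together. Two rates are trivially equal when the frequencies $\kappa_1,\kappa_2$ coincide, which gives the degenerate breather [6]. Chowdury [7] asked for all pairs with equal growth. For the NLSE he found the circle $\kappa_1^2+\kappa_2^2=4$. For the fourth-order equation with $\alpha_4=-1/8$ he found this circle together with two ellipses. He then added one term of order 6, 8 or 10 to the NLSE and obtained deformed versions of this picture numerically. From these he proposed that a similar geometry holds throughout the hierarchy, at $\alpha_{2n}\approx-2^{1-2n}$.

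The growth rate itself is known at every order [8,9], and its dependence on the coefficients was studied in [10]. To our knowledge, the equal-growth loci have not been classified beyond the cases in [7].

These loci have the form $G(\kappa_1)=G(\kappa_2)$ with $G$ a polynomial. For such curves, Fried [11] studied irreducibility, Bilu [12] classified quadratic factors, and Avanzi and Zannier [13] classified rational components. The conic factors of Chebyshev polynomials are classical in that literature. Behajaina, König and Neftin [14] recently settled the reducibility of general separated-variable curves. They note that a classification including genus one has been announced but has not appeared. We treat genus zero and genus one directly, using the special form that $G$ takes in the hierarchy.

We consider the equation of order $2n$,

$$
i\psi_x+\sum_{m=1}^{n}\alpha_{2m}K_{2m}[\psi]=0,\qquad \alpha_{2n}\neq0, \tag{1}
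$$

with real coefficients. Here $K_2=\psi_{tt}+2|\psi|^2\psi$, $K_4$ is the Lakshmanan–Porsezian–Daniel operator, and the higher $K_{2m}=\partial_t^{2m}\psi+\cdots$ are those of [8]. Odd-order terms may be added, since they do not change the growth rate [8,9].

## II. Two-breather growth rates

On the plane wave of unit amplitude, a breather of frequency $0<\kappa<2$ grows at the rate $|V|$, where [8; 9, Eq. (13)]

$$
V=\kappa\sqrt{4-\kappa^2}\;P,\qquad P=\sum_{m=1}^n\alpha_{2m}p_m,\qquad
p_m=\frac{(2m-1)!}{(m-1)!^2}\,{}_2F_1\!\left(1,1-m;\tfrac32;\tfrac{\kappa^2}{4}\right). \tag{2}
$$

Put $w=4-\kappa^2$ and $c_m=\binom{2m}{m}$. Comparing powers of $\kappa^2$ gives $p_1=1$ and $p_{m+1}=wp_m+c_m$. Hence

$$
p_m=\sum_{k=0}^{m-1}c_k\,w^{m-1-k}. \tag{3}
$$

The two constituents of a two-breather solution have rates $|V(\kappa_1)|$ and $|V(\kappa_2)|$. They are equal on the curve

$$
\mathcal C:\quad G(\kappa_1)=G(\kappa_2),\qquad G=V^2=\kappa^2(4-\kappa^2)P^2. \tag{4}
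$$

This curve has degree $4n$, and for $n=2$ it is the octic of [7]. Components will mean irreducible components over $\mathbb C$, and genus will mean geometric genus. The diagonals $\kappa_2=\pm\kappa_1$ are always components. We write $\mathcal C'$ for the remaining curve, of degree $4n-2$.

We also write $G(\kappa)=F(\xi)$ with $\xi=2-\kappa^2$, so that $F=(4-\xi^2)P^2$. For both $G$ and $F$, *the only zeros of odd multiplicity are $\pm2$*. We call zeros of odd multiplicity odd zeros.

Now set $\kappa=2\sin\theta$ and $V_m=2p_m\sin2\theta$. The recursion becomes

$$
V_1=2\sin2\theta,\qquad V_{m+1}=4\cos^2\!\theta\;V_m+2c_m\sin2\theta. \tag{5}
$$

By Pascal's rule, its solution is $V_m=2\sum_{j=1}^m\binom{2m}{m-j}\sin2j\theta$. Therefore

$$
V=\sum_{j=1}^n b_j\sin2j\theta,\qquad b_j=2\sum_{m=j}^n\binom{2m}{m-j}\alpha_{2m}. \tag{6}
$$

The map from the $\alpha_{2m}$ to the $b_j$ is triangular and invertible. The same numbers appear in the dispersion polynomial $D(k)=\sum\alpha_{2m}k^{2m}$:

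$$
D(2\cos\theta)=\text{const}+\sum_{j=1}^n b_j\cos2j\theta. \tag{7}
$$

## III. Two-breather loci of equal growth

### A. Case (a): circle and ellipses

For $0<\gamma<\pi$, the points $(2\sin\theta,\,2\sin(\theta+\gamma))$ trace the ellipse

$$
E_\gamma:\quad \kappa_1^2-2\kappa_1\kappa_2\cos\gamma+\kappa_2^2=4\sin^2\gamma. \tag{8}
$$

The circle of [7] is $E_{\pi/2}$. Let $J=\{j:b_j\ne0\}$ and $d=\gcd J$, and define

$$
q=\begin{cases}2d,& j/d\text{ is odd for every }j\in J,\\ d,&\text{otherwise.}\end{cases} \tag{9}
$$

**Result 1.** *The ellipse $E_\gamma$ lies in $\mathcal C$ if and only if $\gamma=k\pi/q$ with $1\le k\le q-1$.*

Indeed, $E_\gamma\subset\mathcal C$ means $V(\theta+\gamma)\equiv\epsilon V(\theta)$ for a fixed sign $\epsilon$. By (6), this says $e^{2ij\gamma}=\epsilon$ for all $j\in J$. For $\epsilon=1$ it is equivalent to $e^{2id\gamma}=1$. For $\epsilon=-1$ it implies $e^{4id\gamma}=1$, and so it holds exactly when $e^{2id\gamma}=-1$ and every $j/d$ is odd. This proves Result 1.

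For $n\ge2$, an ellipse therefore requires $b_{n-1}=0$, that is, $\alpha_{2n-2}=-2n\,\alpha_{2n}$. When $n=2$ and $\alpha_2=1/2$, this is the value $\alpha_4=-1/8$.

### B. Case (b): all other components

**Result 2.** *For every equation (1), each component of $\mathcal C$ is a diagonal, an ellipse of Result 1, or a curve of genus at least two.*

We start from the behaviour at infinity. Since $G$ is even, $G=\text{const}\cdot\phi^{4n}$ for an odd Laurent series $\phi=\kappa+O(1/\kappa)$. Let $\mu_k$ denote the group of $k$th roots of unity. Near infinity, $\mathcal C$ consists of the branches

$$
\phi(\kappa_2)=\zeta\,\phi(\kappa_1),\qquad \kappa_2=\zeta\kappa_1+O(1/\kappa_1),\qquad \zeta\in\mu_{4n}. \tag{10}
$$

They meet the line at infinity transversally at distinct points, so $\mathcal C$ has no multiple components. A component $X$ is determined by its set $S$ of slopes $\zeta$, and its degree is $s=|S|$.

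On each branch, $\kappa_2$ is an odd function of $\kappa_1$. Thus $(\kappa_1,\kappa_2)\mapsto(-\kappa_1,-\kappa_2)$ is a nontrivial involution of $X$ that fixes all $s$ points at infinity. The Riemann–Hurwitz formula gives $2g-2\ge-4+s$, or

$$
g\ge (s-2)/2. \tag{11}
$$

Suppose that $g\le1$, so that $s\le4$. The mirror image of $X$ under $\kappa_2\mapsto-\kappa_2$ is a component with slopes $-S$. Hence $S$ and $-S$ are equal or disjoint. The image $Y$ of $X$ in the $(\xi_1,\xi_2)$ plane is a component of $F(\xi_1)=F(\xi_2)$. Its slopes are the numbers $\zeta^2$ with $\zeta\in S$, and its degree is the number of these. There are two possibilities.

- If $s\le2$ or $S=-S$, then $Y$ is a line or a conic. Appendix B shows that $X$ is then a diagonal, an ellipse $E_\gamma$, or a quartic of genus two.
- Otherwise $s\in\{3,4\}$, $S\cap(-S)=\emptyset$, and $g=1$ by (11). Appendix C shows that this cannot happen.

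This proves Result 2. The bound on the genus is attained, as Eq. (14) below shows.

Result 2 also settles the question for $N$ breathers. Suppose that $\kappa_1,\dots,\kappa_N$ are nonconstant meromorphic functions of one parameter in $\mathbb C$, with distinct squares and equal values of $G$. This covers rational, trigonometric and elliptic formulas. By Picard's theorem, a curve of genus at least two has no such parametrization. Each pair $(\kappa_1,\kappa_j)$ therefore lies on an ellipse of Result 1, and the frequencies are, up to sign, among

$$
2\sin(\theta+k\pi/q),\qquad k=0,\dots,q-1. \tag{12}
$$

Conversely, these $q$ frequencies have equal gain for every $\theta$. *Such a family of $N$ breathers therefore exists if and only if $N\le q$.*

### C. Case (c): complete splitting

A sub-band is a maximal subinterval of $0<\kappa<2$ on which $V\ne0$. By (2), there are at most $n$ of them.

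**Result 3.** *The following are equivalent:*

1. *$\mathcal C$ is a union of lines and conics.*
2. *$V=b_n\sin2n\theta$.*
3. *There are $n$ sub-bands, all with the same peak gain.*

*With $\alpha_2=1/2$, they hold for exactly one equation of each order:*

$$
\alpha_{2m}=\frac{(-1)^{m-1}}{n(n+m)}\binom{n+m}{2m},\qquad V=\frac{(-1)^{n-1}}{n^2}\sin2n\theta. \tag{13}
$$

By Results 1 and 2, the lines and conics in $\mathcal C$ have total degree $2q$. This equals $4n$ exactly when $J=\{n\}$. Hence the first two statements are equivalent, and the second clearly implies the third.

For the converse we use the classical equioscillation argument. Let $A$ be the common peak gain. Then $|V|$ attains its maximum $A$ at no fewer than $2n$ points in a period $\pi$. At each of them, $V_\theta^2-4n^2(A^2-V^2)$ has a double zero. This expression is a trigonometric polynomial in $2\theta$ of degree less than $2n$, because the top harmonics cancel. It therefore vanishes identically. Differentiation gives $V_{\theta\theta}=-4n^2V$, which is the second statement.

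By (7), the second statement means $D(k)=b_nT_{2n}(k/2)+\text{const}$, where $T_{2n}$ is the Chebyshev polynomial. Its standard expansion gives (13), which completes the proof.

For this equation, $\mathcal C'$ is the union of the $E_{k\pi/2n}$ for $1\le k\le2n-1$. The first cases are listed in Table I. The first two rows recover [7].

| Order | $\alpha_4$ | $\alpha_6$ | $\alpha_8$ | $\alpha_{10}$ | Ellipses besides the circle | Peak gain |
|---|---|---|---|---|---|---|
| 2 | | | | | 0 | 1 |
| 4 | −1/8 | | | | 2 | 1/4 |
| 6 | −1/3 | 1/18 | | | 4 | 1/9 |
| 8 | −5/8 | 1/4 | −1/32 | | 6 | 1/16 |
| 10 | −1 | 7/10 | −1/5 | 1/50 | 8 | 1/25 |

*Table I. The equations (13), with $\alpha_2=1/2$.*

## IV. Influence of higher-order terms

### A. Case: arbitrary coefficients

We next ask when the off-diagonal locus breaks into pieces at all.

**Result 4.** *Let $n\ge2$. The curve $\mathcal C'$ is reducible if and only if at least one of the following holds:*

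- *(A) $d\ge2$.*
- *(B) $V=R(W)$, where $R$ is an odd polynomial of degree at least three and $W$ is the function (2) of a lower-order equation.*

*If $\mathcal C'$ is irreducible, its genus is at least $2n-2$.*

First we show that (A) or (B) holds exactly when $F$ is decomposable, meaning $F=f\circ h$ with both degrees at least two. Let $e=\deg h$. Appendix A leaves two possibilities.

In the first, $h=2\cos2e\theta$ and $f(y)=(4-y^2)P_1(y)^2$ for a polynomial $P_1$. Then $V$ contains only harmonics divisible by $e$, which gives (A).

In the second, $h=(4-\xi^2)Q^2=W^2$ and $f(y)=yP_1(y)^2$, which gives (B). Here $W$ can be taken real, because a right factor of given degree is unique up to an affine change.

Conversely, (A) makes $F$ a polynomial in $T_d(\xi/2)$, and (B) makes it a polynomial in $W^2$. In both cases $F$ is decomposable.

If $F=f\circ h$ is such a decomposition, then $(h(\xi_1)-h(\xi_2))/(\xi_1-\xi_2)$ defines a proper part of $\mathcal C'$. So $\mathcal C'$ is reducible.

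Now let $F$ be indecomposable. Fried's theorem [11, Theorem 1] states that $(F(\xi_1)-F(\xi_2))/(\xi_1-\xi_2)$ is then irreducible, unless $F$ is affinely equivalent to a power or a Chebyshev polynomial of odd prime degree. Since $\deg F=2n$ is even, the quotient defines an irreducible curve $Y$.

The curve $\mathcal C'$ is obtained from $Y$ by adjoining the square roots of $u_1=2-\xi_1$ and $u_2=2-\xi_2$. It is irreducible if none of $u_1$, $u_2$, $u_1u_2$ is a square in the function field of $Y$. The first two have simple poles. For the third, note that $Y$ passes through $(2,-2)$. Let $e_\pm$ be the odd multiplicities of $F$ at $\pm2$. On a branch through this point, $u_1$ vanishes to the odd order $e_-/\gcd(e_+,e_-)$, while $u_2\neq0$. Thus $\mathcal C'$ is irreducible. The genus bound is (11) with $s=4n-2$, and Result 4 is proved.

The bound is sharp at every order. Take $P\propto w^{n-1}$ and put $\tau=(\kappa_1/\kappa_2)(w_1/w_2)^{n-1}$. On $\mathcal C'$ we have $w_2=\tau^2w_1$ and $\kappa_1=\tau^{2n-1}\kappa_2$. Hence $\mathcal C'$ is birational to

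$$
(2/\kappa_2)^2=\frac{1-\tau^{4n}}{1-\tau^2}, \tag{14}
$$

a hyperelliptic curve of genus $2n-2$. For $n=2$ and $\alpha_2=1/2$, this is the case $\alpha_4=-1/4$, of genus two.

### B. Case: a single higher-order term

Reference [7] keeps only $\alpha_2=1/2$ and $\alpha_{2n}$. For $n=2$, condition (B) is impossible and (A) reads $1+8\alpha_4=0$. So $\alpha_4=-1/8$ is the only nonzero value at which $\mathcal C'$ splits. At higher orders there is no such value.

**Result 5.** *Let $n\ge2$, and suppose that $\alpha_{2m}=0$ whenever $n/3<m<n$. Then $\mathcal C'$ is irreducible. In particular, this holds for the NLSE plus one term of order $2n\ge6$, for every $\alpha_{2n}\ne0$.*

Here $b_n=2\alpha_{2n}$ and $b_{n-1}=4n\alpha_{2n}$ are both nonzero, so (A) fails.

Suppose that (B) holds. Then $F=f\circ h$ with $k=\deg f\ge3$ and $e=\deg h=2n/k\le2n/3$. Regard $h$ as a polynomial in $w$, scaled to be monic. Its odd zeros are exactly $w=0$ and $w=4$.

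Since $\sum_{j\ge0}c_jw^{-j-1}=[w(w-4)]^{-1/2}$, Eq. (3) gives $\sqrt{w(w-4)}\,p_m=w^m+O(1)$ for large $w$. The hypothesis then yields

$$
F=-\alpha_{2n}^2w^{2n}\left[1+O(w^{-2n/3})\right].
$$

On the other hand, $F=-\alpha_{2n}^2h^k[1+O(w^{-e})]$. Since $e\le2n/3$, comparison gives $h=w^e+\text{const}$. If this polynomial vanishes at $w=0$, it cannot vanish at $w=4$. This contradiction proves Result 5.

The higher-order loci plotted in [7] are therefore, apart from the diagonals, real parts of single irreducible curves. At orders 6, 8 and 10 these curves have degrees 10, 14 and 18. No arc of them is an arc of a circle or an ellipse.

### C. Case: two sub-bands of equal height

It remains to examine the pattern $\alpha_{2n}\approx-2^{1-2n}$. The values in [7] are those at which the two sub-bands have equal height. For $n\ge2$, write $\alpha_{2n}=-\beta/4^n$ with $\beta>0$, so that

$$
V=\sin2\theta-\beta\,4^{-n}V_n(\theta).
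$$

By (3), $p_n$ increases from $c_{n-1}$ to $nc_n/2$ on $0\le w\le4$. There are thus two sub-bands exactly when $2c_{n-1}<-1/\alpha_{2n}<nc_n$.

Let $A_\pm(\beta)=\max(\pm V)$ over $0\le\theta\le\pi/2$. Since $V_n>0$ inside this interval, $A_+-A_-$ is strictly decreasing in $\beta$. It changes sign in the two-band range, so it has a unique zero $\beta_n$.

**Result 6.** *Let $\sigma_*=0.92413\ldots$ be the point where Dawson's integral $\mathcal D(\sigma)=e^{-\sigma^2}\int_0^\sigma e^{u^2}du$ has its maximum [15]. Then*

$$
\lim_{n\to\infty}\beta_n=\sqrt\pi\,\sigma_*\approx1.638. \tag{15}
$$

The reduction formula for integrals of powers of the secant shows that (5) is solved by

$$
V_n(\theta)=2nc_n\cos^{2n}\!\theta\int_0^\theta\sec^{2n}\!u\,du,\qquad 0\le\theta<\pi/2.
$$

Put $\rho_n=\sqrt{\pi n}\,c_n4^{-n}$. By Wallis' formula, $\rho_n\le1$ and $\rho_n\to1$. After rescaling,

$$
4^{-n}V_n\!\left(\frac{\sigma}{\sqrt n}\right)=\frac{2\rho_n}{\sqrt\pi}\int_0^\sigma\left[\frac{\cos(\sigma/\sqrt n)}{\cos(u/\sqrt n)}\right]^{2n}du. \tag{16}
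$$

Because $(\ln\cos u)'\le-u$, the integrand is at most $e^{u^2-\sigma^2}$. It also converges to this bound. Hence (16) is at most $2\mathcal D(\sigma)/\sqrt\pi$ and converges to it for each $\sigma$.

Fix $\beta$. We have $V\le1$, and $V(\pi/4)\to1$ because $\mathcal D(\sigma)\to0$ as $\sigma\to\infty$. Thus $A_+\to1$. Also $A_-\le2\beta\mathcal D(\sigma_*)/\sqrt\pi$, and this value is approached at $\theta=\sigma_*/\sqrt n$. The equation $\mathcal D'=1-2\sigma\mathcal D$ gives $\mathcal D(\sigma_*)=1/(2\sigma_*)$. Therefore

$$
A_+-A_-\to1-\frac{\beta}{\sqrt\pi\,\sigma_*},
$$

and monotonicity in $\beta$ proves (15).

The values tabulated in [7] correspond to $\beta_n=2,\ 2.006,\ 2.005,\ 1.998$ for $n=2,\dots,5$. Their closeness to 2 does not continue to high orders.

## V. Conclusions

Our findings can be summarized as follows.

1. For every equation (1), the equal-growth locus contains two diagonals and exactly $q-1$ conics, with $q$ given by (9). Every other component has genus at least two.
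2. Meromorphic one-parameter families of $N$ distinct breathers with equal growth exist precisely for $N\le q$, and their frequencies are given by (12).
3. The circle-and-ellipses geometry of [7] has exactly one continuation to each order, the Chebyshev equation (13). It needs all the intermediate even-order terms, and it is also the only equation with $n$ sub-bands of equal height.
4. The off-diagonal locus is reducible only in cases (A) and (B) of Result 4. It is never reducible for the NLSE plus one term of order six or more.
5. In that family, the balancing coefficient satisfies $4^n\alpha_{2n}\to-\sqrt\pi\,\sigma_*$.

We have not listed the individual components of higher genus in the reducible cases.

## Appendix A: Decompositions of the squared growth rate

The following is a standard ramification count. It applies to both $F$ and $G$.

*Let $F$ be a polynomial whose odd zeros are exactly $\pm2$, and let $F=f\circ h$ with $e=\deg h\ge2$. After an affine change of $h$, absorbed into $f$, one of the following holds:*

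- *(a) $h=2T_e(\xi/2)$, and the odd zeros of $f$ are exactly $\pm2$.*
- *(b) $e$ is even, $h=(4-\xi^2)Q^2$ for a polynomial $Q$, and the only odd zero of $f$ is $0$.*

Let $y_1,\dots,y_k$ be the odd zeros of $f$, where $k\ge1$. The polynomial $\prod_i(h-y_i)$ has degree $ke$, and its odd zeros are exactly $\pm2$. It therefore has at most $ke/2+1$ distinct zeros. It has at least $ke-(e-1)$, because $\deg h'=e-1$. Hence $k\le2$.

If $k=1$, we normalize $y_1=0$ and obtain (b).

If $k=2$, we normalize $y_{1,2}=\pm2$, so that $4-h^2=(4-\xi^2)Q^2$. Differentiation shows that $Q$ divides $hh'$, and hence $h'$. Degrees and leading coefficients then give $(4-\xi^2)h'^2=e^2(4-h^2)$. The substitution $\xi=2\cos u$ yields $h=\pm2\cos eu$, which is (a).

## Appendix B: Lines and conics in the $(\xi_1,\xi_2)$ plane

Let $Y$, the image of $X$, be a component of $F(\xi_1)=F(\xi_2)$ of degree at most two.

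If $Y$ is a line $\xi_2=\ell(\xi_1)$, then $F\circ\ell=F$, so $\ell$ permutes $\pm2$. Thus $\xi_2=\pm\xi_1$, and $X$ is a diagonal or the circle.

If $Y$ is a conic, both coordinates have simple poles at its two points at infinity. It can therefore be parametrized as

$$
\xi_1=m_1+a_1(z+z^{-1}),\qquad \xi_2=m_2+a_2\left(\nu z+(\nu z)^{-1}\right),\qquad \nu^2\ne1.
$$

The Laurent polynomial $F(\xi_1)=F(\xi_2)$ is invariant under $z\mapsto1/z$ and $z\mapsto1/(\nu^2z)$. It is thus invariant under $z\mapsto\nu^2z$, and $\nu^2$ has finite order $k\ge2$. It follows that $F$ is a polynomial in $T_k\big((\xi-m_i)/2a_i\big)$, for $i=1$ and for $i=2$.

**Case $k\ge3$.** We apply Appendix A to this right factor. In case (a), its three highest coefficients give $m_i=0$ and $a_i=\pm1$.

In case (b), $k$ is even, and $T_k$ minus some constant has exactly two odd zeros. The constant must be a critical value $\pm1$. Since $T_k+1$ is a square, the constant is $1$, and the odd zeros are $\xi=m_i\pm2a_i$. Again $m_i=0$ and $a_i=\pm1$.

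As $\nu$ is a root of unity, we obtain $\xi_1=2\cos2\theta$ and $\xi_2=2\cos2(\theta+\gamma)$ with $\gamma$ real. So $X$ is one of the ellipses (8).

**Case $k=2$.** Now $F$ is even about $m_1$ and about $m_2$. Its odd zeros force $m_1=m_2=0$, and $Y$ is $\xi_1^2/a_1^2+\xi_2^2/a_2^2=4$.

Write $F=f(h)$ with $h=4-\xi^2$. On $Y$ we have $h_2=\ell(h_1)$ for an affine map $\ell$ with $f\circ\ell=f$. This map is not the identity, since $Y$ is irreducible. The odd zeros of $f$ are $0$ and possibly $4$, and $\ell$ permutes them.

If $\ell(h)=4-h$, then $\xi_1^2+\xi_2^2=4$, and $X$ is $E_{\pi/4}$ or $E_{3\pi/4}$. Otherwise $\ell(h)=\zeta h$ with $\zeta\ne0,1$, and $X$ lies in the quartic

$$
\kappa_2^2(4-\kappa_2^2)=\zeta\,\kappa_1^2(4-\kappa_1^2).
$$

The critical values of $\kappa^2(4-\kappa^2)$ are $0$ and $4$, so the only singular point of this quartic is a node at the origin. It is therefore irreducible, of genus two.

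## Appendix C: Exclusion of genus one

Suppose that $X$ has genus one, $s\in\{3,4\}$, and $S\cap(-S)=\emptyset$. We use the cyclic symmetry at infinity to turn $X$ into a circulant digraph. A related use of this symmetry, through Schur rings, appears in [16].

Label the roots of $G(\kappa)=y$, for large $y$, by $\mu_{4n}$ using $\phi$. The monodromy group of $G$ contains all rotations of the labels. We use two standard facts:

- The components of $\mathcal C$ correspond to the orbits of this group on ordered pairs of roots. The orbit of $X$ consists of the pairs whose ratio lies in $S$.
- The invariant partitions are the partitions into fibres of right factors of $G$, by Lüroth's theorem. For a factor of degree $e$, the blocks are the cosets of $\mu_e$.

Let $S$ generate $\mu_e$. The connected pieces of the digraph of $X$ are the cosets of $\mu_e$, so they define a right factor $H$ of degree $e$. Then $X$ is a component of $H(\kappa_1)=H(\kappa_2)$. The monodromy group $M$ of $H$ is transitive on the arcs of a connected circulant digraph $\Delta$ on $\mu_e$, of out-degree $s$.

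We need the following theorem of Li, Xia and Zhou [17, Theorem 1.1], which refines results of Kovács and Li [18].

*Every connected arc-transitive circulant digraph has the form*

$$
\Delta\cong(\Delta_0\times K_{n_1}\times\dots\times K_{n_r})[\overline K_a],\qquad
\operatorname{Aut}\Delta\cong \mathrm{Sym}(a)\wr\Big(\operatorname{Aut}\Delta_0\times\prod_{i=1}^r\mathrm{Sym}(n_i)\Big).
$$

*Here $r\ge0$, the $K_{n_i}$ are complete digraphs with $n_i\ge4$, and $\Delta_0$ is a connected arc-transitive normal circulant of order $n_0$, possibly a single loop. The orders $n_0,\dots,n_r$ are pairwise coprime.*

In this statement $\times$ is the tensor product, and $[\overline K_a]$ replaces each vertex by $a$ copies. Normal means that the automorphism group has a regular cyclic normal subgroup.

If $\Delta_0$ has out-degree $s_0$, then $s=a\,s_0\prod(n_i-1)$. The sets of $a$ copies form an invariant partition, so $S$ is a union of cosets of $\mu_a$. Since $S\ne-S$, the number $a$ is odd. Three cases remain.

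**Case $a=3$.** Then $S=\zeta\mu_3$. By Appendix A, $G=f\circ h$ with $h=2T_3(\kappa/2)$, and the odd zeros of $f$ are $\pm2$. The image of $X$ under $h$ has the single slope $\zeta^3$, so it is a line. As in Appendix B, this gives $h(\kappa_2)=\pm h(\kappa_1)$ on $X$. Each of these two curves is the union of a diagonal and an ellipse, so neither contains an irreducible cubic.

**Case $a=1$, $r\ge1$.** Then $r=1$, $s_0=1$ and $n_1=s+1$. The two coordinate partitions are invariant, so they consist of the cosets of $\mu_{n_0}$ and of $\mu_{n_1}$. Hence $S=\zeta_0(\mu_{n_1}\setminus\{1\})$ for some $\zeta_0\in\mu_{n_0}$.

If $n_1=4$, then $S$ contains both $i\zeta_0$ and $-i\zeta_0$, contrary to assumption.

If $n_1=5$, the right factor of degree five is $2T_5(\kappa/2)$, by Appendix A. Thus $E_{2\pi/5}$ is a component of $H(\kappa_1)=H(\kappa_2)$, with slopes $\omega^{\pm1}$, where $\omega=e^{2\pi i/5}$. The pairs with ratio in $\omega^{\pm1}\mu_{n_0}$ then form an $M$-invariant set. This set contains exactly two of the four ratios in $S$, which contradicts transitivity on arcs.

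**Case $a=1$, $r=0$.** Now $\Delta$ is normal. Identify its vertices with the regular cyclic normal subgroup $Z$, of order $e$. The stabilizer in $M$ of the identity vertex lies in the abelian group $\operatorname{Aut}Z$. It is transitive on the $s$ out-neighbours, and these generate $Z$. An element that fixes one out-neighbour therefore fixes them all and is trivial.

It follows that $s\le|\operatorname{Aut}Z|$ and that $M$ acts regularly on the arcs. So the normalization of $X$ is the Galois closure of $H$. The inertia group at a point above infinity is cyclic of order $e$. An automorphism of a genus-one curve that fixes a point has order 1, 2, 3, 4 or 6. For these values of $e$ we have $|\operatorname{Aut}Z|\le2$, which contradicts $s\ge3$.

All three cases are impossible, and the proof of Result 2 is complete.

## References

1. T. B. Benjamin and J. E. Feir, J. Fluid Mech. **27**, 417 (1967).
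2. K. Tai, A. Hasegawa, and A. Tomita, Phys. Rev. Lett. **56**, 135 (1986).
3. J. M. Dudley, G. Genty, F. Dias, B. Kibler, and N. Akhmediev, Opt. Express **17**, 21497 (2009).
4. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. **69**, 1089 (1986).
5. M. Erkintalo *et al.*, Phys. Rev. Lett. **107**, 253901 (2011).
6. D. J. Kedziora, A. Ankiewicz, and N. Akhmediev, Phys. Rev. E **85**, 066601 (2012).
7. A. Chowdury, *Higher-order modulation instability in a fourth-order nonlinear Schrödinger equation*, arXiv:2209.04200 (2022).
8. A. Ankiewicz, D. J. Kedziora, A. Chowdury, U. Bandelow, and N. Akhmediev, Phys. Rev. E **93**, 012206 (2016).
9. C. Liu, Z.-Y. Yang, and W.-L. Yang, *Growth rate of modulation instability driven by superregular breathers*, arXiv:1807.09399 (2018).
10. A. Chowdury, A. Ankiewicz, N. Akhmediev, and W. Chang, Chaos **28**, 123116 (2018).
11. M. Fried, Michigan Math. J. **17**, 41 (1970).
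12. Yu. F. Bilu, Acta Arith. **90**, 341 (1999).
13. R. M. Avanzi and U. M. Zannier, Compositio Math. **139**, 263 (2003).
14. A. Behajaina, J. König, and D. Neftin, *The Davenport–Lewis–Schinzel problem on the reducibility of $f(X)-g(Y)$*, arXiv:2603.27728 (2026).
15. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (1964), Ch. 7.
16. F. Pakovich and M. Muzychuk, Proc. London Math. Soc. **99**, 633 (2009).
17. C. H. Li, B. Xia, and S. Zhou, *An explicit characterization of arc-transitive circulants*, J. Combin. Theory Ser. B **150**, 1 (2021); arXiv:1906.04620.
18. I. Kovács, J. Algebraic Combin. **20**, 353 (2004); C. H. Li, *ibid.* **21**, 131 (2005).
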